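\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\R}{{\mathbb R}}
\newenvironment{pf}{\noindent{\bf Proof} \ }{\ $\Box$\par\vspace{2ex}}

\begin{document}

\begin{center}
{\large\bf A short proof of the decomposition of invariant Markov processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Summary} \ A theorem of Liao says that when a Markov process is invariant under a Lie group $K$, its angular part, conditioned on its radial path, is a nonhomogeneous L\'evy process in a homogeneous space $K/M$. We give a short proof. Finitely many angular positions are lifted to $K$ at random, and one application of the Markov property shows that the increments of the lifts are conditionally independent. We also derive the skew-product theorem for continuous processes without the representation theory of nonhomogeneous L\'evy processes.
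\end{quote}

\section{Introduction}\label{intro}

In polar coordinates, the direction of a Euclidean Brownian motion is a spherical Brownian motion run on a clock determined by the radius. Galmarino \cite{gal} showed that such a skew product persists for isotropic diffusions, and Pauwels and Rogers \cite{pr} studied it on Riemannian manifolds. A parallel fact for translations goes back to Ezhov and Skorohod \cite{es} and \c{C}inlar \cite{cin}: the additive component of a Markov additive process has independent increments once the path of the other component is known.

Liao \cite{liao} treated an arbitrary Markov process invariant under a Lie group, allowing jumps and a finite life time. His main theorem \cite[Theorem 3]{liao} identifies the motion along the orbits, given the motion across them, as a nonhomogeneous L\'evy process. See \cite[Theorem 7.1]{al} and \cite{liao16,book} for later accounts. The proof in \cite{liao}, with which we compare ours, disintegrates the transition function, modifies the resulting kernels to make them invariant, and convolves them along dyadic partitions. It then passes to almost sure limits of these random measures, and reaches real times by means of local sections and a partition of unity.

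We prove the same theorem under the same hypotheses, working directly with the conditional law of the angular path. The device is to replace each angular position, which is a coset of the compact group $M$, by a uniformly chosen element of that coset. The increments are then ordinary group increments. Their laws are $M$-invariant by construction and are right continuous in the time parameters. All that remains is to check their independence at rational times, so no transition kernels have to be disintegrated and no partitions have to be refined.

Section~\ref{radial} fixes the setting and recalls a rule for conditional independence. Section~\ref{nonh} introduces the lifts, which are a probabilistic form of the familiar correspondence between $M$-invariant measures on $K/M$ and bi-invariant measures on $K$. The main theorem is proved in section~\ref{angular}.

Section~\ref{skew}, which is not needed for the main theorem, proves Liao's extension of Galmarino's result \cite[Theorem 4]{liao}, with the correction in dimension one recorded in \cite{ehw}. Liao deduces it from an extension to $K/M$ of Feinsilver's martingale representation \cite{fein}. We use a Taylor estimate instead. The general representation, for which see \cite{liao14}, is neither used nor reproved here.

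\section{Radial part of an invariant process}\label{radial}

The setting is that of \cite{liao}. A Lie group $K$ acts on a manifold $X$, and $Y$ is a submanifold, possibly with boundary, meeting each orbit exactly once. All points of its interior $Y^\circ$ have the same compact isotropy subgroup $M$. Put $Z=K/M$ and $o=eM$. The open set $X^\circ=KY^\circ$ is identified with the product $Y^\circ\times Z$, and we write $zy=ky$ when $z=ko$. Fix a Borel section $S:Z\to K$, so that $S(z)o=z$. The image of a measure $\mu$ under $k\in K$ is written $k\mu$, and $\mu(f)=\int f\,d\mu$.

Let $x_t$ be a Markov process in $X$ with rcll paths (right continuous with left limits), possibly finite life time, natural filtration $\F_t$, and law $P_x$ when started at $x$. Only the simple Markov property is assumed. The transition semigroup is $K$-invariant, which on path space reads $kP_x=P_{kx}$.

Suppose $x_0\in X^\circ$, and let $\zeta$ be the first time at which the process dies or one of $x_t$, $x_{t-}$ lies outside $X^\circ$. For $t<\zeta$ write $x_t=z_ty_t$. The rcll processes $y_t$ in $Y^\circ$ and $z_t$ in $Z$ are the radial and angular parts. Let $\F^Y_{s,t}=\sigma\{y_u;\ s\le u\le t\}$.

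Fix $T>0$ and let $\Gamma$ consist of $T$ and the rationals in $[0,T]$. The event $[\zeta>T]$ says that the $x_t$, $t\in\Gamma$, all lie in some compact subset of $X^\circ$, so it is measurable and $K$-invariant. When it has positive probability, let $P^T_x$ be the law of $(x_t)_{t\le T}$ given $[\zeta>T]$, with expectation $E^T_x$. Then $kP^T_x=P^T_{kx}$. In particular, the law of the radial path under $P^T_{zy}$ does not depend on $z$.

A path has $\zeta>T$ exactly when it has $\zeta>s$ and its shift by $s$ has $\zeta>T-s$. Hence under $P^T_x$ the conditional law of $x_{s+\cdot}$ given $\F_s$ is $P^{T-s}_{x_s}$. This remains true given a $\sigma$-algebra $\G$ generated by $\F_s$ and a family of random variables independent of the process. If $k$ is a $\G$-measurable element of $K$ with $ko=z_s$, then $k^{-1}x_s=y_s$, and so
\begin{equation}\label{restart}
\mbox{given $\G$, the path $(k^{-1}x_{s+u})_{u\le T-s}$ has law $P^{T-s}_{y_s}$.}
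\end{equation}

We will combine this with a case of the chain rule for conditional independence (see \cite[chapter 6]{kal}).

\begin{lemm}\label{ci}
Let $\G$ be a $\sigma$-algebra and let $g,V,\eta$ be random elements with $\sigma(\eta)\subset\G\cap\sigma(V)$. If the conditional law of $(g,V)$ given $\G$ is a function of $\eta$, then for bounded measurable $f$,
\[E[f(g)\mid\G\vee\sigma(V)]=E[f(g)\mid V].\]
\end{lemm}

\begin{pf}
The difference $U=f(g)-E[f(g)\mid V]$ is a function of $(g,V)$. So for bounded measurable $h$ we have $E[Uh(V)\mid\G]=E[Uh(V)\mid\eta]$, which vanishes because $E[U\mid V]=0$. Thus $U$ is orthogonal to every product $1_Ah(V)$ with $A\in\G$.
\end{pf}

\section{Nonhomogeneous L\'evy processes and their lifts}\label{nonh}

If $\mu$ is an $M$-invariant measure on $Z$, then
\begin{equation}\label{inv}
k\mu=S(ko)\mu\qquad\mbox{for all }k\in K.
\end{equation}
The convolution of two $M$-invariant probability measures is $\mu*\nu=\int\mu(dz)\,S(z)\nu$. A family $\mu_{s,t}$, $0\le s\le t\le T$, of such measures is a continuous two-parameter convolution semigroup if $\mu_{s,t}*\mu_{t,u}=\mu_{s,u}$ and $\mu_{s,t}\to\mu_{s,s}=\delta_o$ weakly as $t\downarrow s$.

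Following \cite{liao}, an rcll process $z_t$ in $Z$ is a nonhomogeneous L\'evy process if there is such a family with the following property. For $0=t_0<\cdots<t_n\le T$, the sequence $(z_{t_i})$ is distributed as $(S(c_0)\cdots S(c_{i-1})c_i)$, where the $c_i$ are independent, $c_0$ has the law of $z_0$, and $c_i$ has law $\mu_{t_{i-1},t_i}$ for $i\geq1$. By (\ref{inv}), this says precisely that
\begin{equation}\label{levy}
\mbox{given $(z_u)_{u\le s}$, the position $z_t$ has law $S(z_s)\mu_{s,t}$.}
\end{equation}

Now let $z_t$, $0\le t\le T$, be any rcll process in $Z$. Take $m_0,m_1,\ldots$ distributed according to the normalized Haar measure $dm$ of $M$, independent of each other and of the process. For times $t_0\le\cdots\le t_n$, define the {\em lifts} and their {\em increments} by
\[k_i=S(z_{t_i})m_i,\qquad g_0=k_0,\qquad g_i=k_{i-1}^{-1}k_i\quad(i\ge1).\]

Given the path, the $k_i$ are independent with laws $\lambda_{z_{t_i}}$, where $\lambda_{ko}(f)=\int f(km)\,dm$ is the uniform law on the coset $kM$. Clearly $k\lambda_z=\lambda_{kz}$. Also $\lambda_z$ is weakly continuous in $z$, because the integral is continuous in $k$ for bounded continuous $f$, and $Z$ has the quotient topology. By dominated convergence,
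\begin{equation}\label{rc}
\mbox{the law of $(g_0,\ldots,g_n)$ is weakly right continuous in $(t_0,\ldots,t_n)$.}
\end{equation}
For the same reason it is weakly continuous if the paths are continuous.

\begin{lemm}\label{crit}
Suppose $g_0,\ldots,g_n$ are independent for all $t_0\le\cdots\le t_n$ in $\Gamma$. Then $z_t$ is a nonhomogeneous L\'evy process, with
\begin{equation}\label{mu}
\mu_{s,t}(f)=E\int_M f\bigl(m^{-1}S(z_s)^{-1}z_t\bigr)\,dm .
\end{equation}
\end{lemm}

\begin{pf}
A weak limit of product measures is a product measure, so by (\ref{rc}) the increments are independent for all real times. It is clear from (\ref{mu}) that $\mu_{s,t}$ is $M$-invariant, that $\mu_{s,t}\to\mu_{s,s}=\delta_o$ as $t\downarrow s$, and that $g_io$ has law $\mu_{t_{i-1},t_i}$ for $i\ge1$.

Since $z_{t_i}=k_{i-1}g_io$ and $g_i$ is independent of $(k_0,\ldots,k_{i-1})$, (\ref{inv}) gives (\ref{levy}). Finally, for three times $s\le t\le u$, the point $g_1g_2o=k_0^{-1}z_u$ has law $\mu_{s,u}$, and given $g_1$ it has law $S(g_1o)\mu_{t,u}$. Hence $\mu_{s,u}=\mu_{s,t}*\mu_{t,u}$.
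\end{pf}

\section{Angular part}\label{angular}

We return to $x_t=z_ty_t$. Let $R_z^{y(\cdot)}$ be a regular conditional distribution, under $P^T_{zy}$, of the angular path given the radial path $y(\cdot)=(y_t)_{t\le T}$. It exists because the space of rcll paths in $Z$ is Polish. The following is Theorem~3 of \cite{liao}.

\begin{theo}\label{main}
Let $T>0$, $y\in Y^\circ$ and $z\in K/M$. For $P_y$-almost every radial path $y(\cdot)$ on $[\zeta>T]$, the process $z_t$, $0\le t\le T$, is a nonhomogeneous L\'evy process in $K/M$ under $R_z^{y(\cdot)}$.
\end{theo}

\begin{pf}
We may assume $P_y(\zeta>T)>0$. Work under $P^T_{zy}$ and form the lifts at times $t_0\le\cdots\le t_n$. Fix $i\ge1$ and put
\[s=t_{i-1},\qquad \G=\F_s\vee\sigma(m_0,\ldots,m_{i-1}),\qquad V=(y_{s+u})_{u\le T-s}.\]
By (\ref{restart}), given $\G$, the path $x'_u=k_{i-1}^{-1}x_{s+u}$ has law $P^{T-s}_{y_s}$. Its radial path is $V$. Given $\G$ and $x'$, the increment $g_i=k_{i-1}^{-1}S(z_{t_i})m_i$ has law $\lambda_{z'}$, where $z'=k_{i-1}^{-1}z_{t_i}$ is the angular part of $x'_{t_i-s}$. So the conditional law of $(g_i,V)$ given $\G$ is a function of $y_s$, and Lemma~\ref{ci} yields
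\begin{equation}\label{key}
E[f(g_i)\mid\G\vee\sigma(V)]=E[f(g_i)\mid V].
\end{equation}
The variables $g_0,\ldots,g_{i-1}$ and the whole path $y(\cdot)$ are measurable for $\G\vee\sigma(V)$, while the right side of (\ref{key}) depends only on $y(\cdot)$. As this holds for each $i$, the increments $g_0,\ldots,g_n$ are conditionally independent given $y(\cdot)$.

Independence can be tested on a countable algebra generating the Borel sets of $K$, and there are countably many finite sequences in $\Gamma$. Hence, outside a single null set of radial paths, $R_z^{y(\cdot)}$ satisfies the hypothesis of Lemma~\ref{crit}.
\end{pf}

The exceptional set does not depend on the times. The conclusion therefore includes the jump times of the given radial path, at which the conditioned process may have fixed jumps.

The argument in \cite{liao} also shows that the semigroup depends locally on the radial path. We recover this for use in the next section.

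\begin{coro}\label{local}
Let $x=zy$, $s<t\le T$, and $F=\int f(m^{-1}S(z_s)^{-1}z_t)\,dm$ with $f$ bounded and measurable. The semigroup of the conditioned process satisfies
\[\mu_{s,t}(f)=E^t_x[F\mid\F^Y_{s,t}]\qquad\mbox{almost surely on }[\zeta>T].\]
As a function of the radial path, the right side depends on neither $T$ nor $z$.
\end{coro}

\begin{pf}
Call the right side $F'$. By (\ref{mu}), $\mu_{s,t}(f)=E^T_x[F\mid\F^Y_{0,T}]$, and for $T=t$ this equals $F'$ by (\ref{key}). For $T>t$, let $H$ and $H'$ be bounded measurable functions of the radial path on $[0,t]$ and on $[t,T]$ respectively. By the Markov property at $t$ and invariance, there is a bounded measurable $h$ with
\[E_x[(F-F')HH';\ \zeta>T]=E_x[(F-F')Hh(y_t);\ \zeta>t],\]
and this vanishes by the case $T=t$. The last assertion holds because translating the path by an element of $K$ changes neither $F$ nor $y(\cdot)$.
\end{pf}

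\section{Skew product}\label{skew}

Let $p=\dim Z\ge1$, and assume in this section that
\begin{equation}\label{irr}
\mbox{$M$ acts irreducibly on $T_oZ$ and fixes no nonzero vector.}
\end{equation}
For $p\ge2$ the second condition follows from the first. For $p=1$ it is used in the proof of \cite[Theorem 4]{liao} but is missing from the statement, and Evans, Hening and Wayman \cite{ehw} showed that it cannot be omitted.

Fix a $K$-invariant Riemannian metric on $Z$, with distance $d$ and Laplace--Beltrami operator $\Delta$, and put $r=\min\{d(o,\cdot),1\}$. Being homogeneous, $Z$ is complete and its Brownian motion $B$ does not explode. We use the standard characterization of $B$ (see \cite{hsu}): on a bounded or unbounded time interval, it is the only continuous process, up to distribution, that has the given starting point and makes $f(B(v))-\frac12\int_0^v\Delta f(B(u))\,du$ a martingale for every $f\in C_c^\infty(Z)$.

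The next lemma is an argument of Lindeberg type. As in \cite{sv,fein}, the clock is obtained from sums of truncated second moments.

\begin{lemm}\label{clock}
Let $T$ be dyadic and let $z_t$, $0\le t\le T$, be a continuous nonhomogeneous L\'evy process in $Z$ with nonrandom $z_0$. For large $n$, let $A_n$ be the measure on $[0,T]$ with mass $\mu_{u,u+2^{-n}}(r^2)/p$ at each multiple $u$ of $2^{-n}$ in $[0,T)$. Then $A_n$ converges weakly to a finite measure $A$ without atoms. With $a_t=A[0,t]$ and $B(0)=z_0$, the processes $z_t$ and $B(a_t)$ have the same law.
\end{lemm}

\begin{pf}
For $v\in T_oZ$, the vector $\int mv\,dm$ is fixed by $M$, so it is zero. The symmetric operator $\int(mv)\otimes(mv)\,dm$ has $M$-invariant eigenspaces and trace $|v|^2$, so it is $|v|^2/p$ times the identity. Let $f\in C_c^\infty(Z)$. Taylor's formula along geodesics now gives a constant $C_f$ such that for all $z,c\in Z$,
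\begin{equation}\label{taylor}
\Bigl|\int_M f(S(z)mc)\,dm-f(z)-\frac{r(c)^2}{2p}\Delta f(z)\Bigr|\le C_f\,r(c)^3 .
\end{equation}
Here we write $c=\exp_o v$ with $|v|=r(c)$ when $r(c)<1$, and use the boundedness of $f$ and $\Delta f$ otherwise.

For $0<\varepsilon<1$ let $e_n=\sum_u\mu_{u,u+2^{-n}}(r>\varepsilon)$, summed over the same $u$ as in the statement. By (\ref{levy}) the step lengths $d(z_u,z_{u+2^{-n}})$ are independent, so the probability that none exceeds $\varepsilon$ is at most $\exp(-e_n)$. This probability tends to $1$ by continuity of the paths. Hence $e_n\to0$.

Integrate (\ref{taylor}) against $\mu_{s,u}(dz)\,\mu_{u,u+2^{-n}}(dc)$, use $r^3\le\varepsilon r^2+1_{[r>\varepsilon]}$, and sum over $u\in[s,t)$. The sum telescopes, and for dyadic $s<t$ and large $n$,
\begin{equation}\label{tele}
\Bigl|\mu_{s,t}(f)-f(o)-\frac12\int_{[s,t)}\mu_{s,u}(\Delta f)\,A_n(du)\Bigr|
\le C_f\bigl(\varepsilon p\,A_n[s,t)+e_n\bigr).
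\end{equation}

Choose $\phi\in C_c^\infty(Z)$ with $\phi(o)=0$ and $\Delta\phi(o)=5$. By (\ref{levy}), $\mu_{s,t}$ is the law of $g_1o$ for the times $s,t$. It is therefore weakly continuous on the compact triangle $0\le s\le t\le T$, by the remark after (\ref{rc}), and it equals $\delta_o$ on the diagonal. So for some $\delta>0$ we have $\mu_{s,u}(\Delta\phi)\ge4$ whenever $u-s\le\delta$. Taking $f=\phi$ and $C_\phi\varepsilon p\le1$ in (\ref{tele}) gives
\[\limsup_n A_n[s,t)\le\mu_{s,t}(\phi)\qquad\mbox{for dyadic }s<t\le s+\delta .\]
The right side tends to $0$ uniformly as $t-s\to0$. Thus the $A_n$ are bounded, and any weak limit point $A$ has no atoms. In (\ref{tele}), let $n\to\infty$ along the corresponding subsequence and then let $\varepsilon\to0$. We obtain
\begin{equation}\label{forward}
\mu_{s,t}(f)=f(o)+\frac12\int_s^t\mu_{s,u}(\Delta f)\,A(du)
\end{equation}
for dyadic $s\le t$, and by continuity for all $s\le t$. With $f=\phi$, this determines the measure $\mu_{s,u}(\Delta\phi)A(du)$, and hence $A$, on $[s,s+\delta]\cap[0,T]$. The limit point is therefore unique, and $A_n\to A$.

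Apply (\ref{forward}) to $f\circ S(z_s)$. Since $\Delta$ commutes with $K$, (\ref{levy}) shows that $f(z_t)-\frac12\int_0^t\Delta f(z_u)\,da_u$ is a martingale. If $a_s=a_t$, then (\ref{forward}) gives $\mu_{s,t}=\delta_o$, so almost surely $z$ is constant on every interval on which $a$ is constant. Thus $z_t=W(a_t)$ for a continuous process $W$ on $[0,a_T]$. After this nonrandom change of time, $f(W(v))-\frac12\int_0^v\Delta f(W(u))\,du$ is a martingale, so $W$ is a Brownian motion.
\end{pf}

\begin{theo}\label{sp}
Assume (\ref{irr}), and let $x_t$ be a continuous $K$-invariant Markov process started at $x=zy\in X^\circ$. Let $B$ be a Brownian motion in $K/M$ started at $z$ and independent of the process $x_t$. There is a continuous nondecreasing process $a_t$, $t<\zeta$, with $a_0=0$, such that $(x_t)_{t<\zeta}$ and $(B(a_t)y_t)_{t<\zeta}$ have the same law. For $s<t$, the increment $a_t-a_s$ agrees almost surely on $[\zeta>t]$ with an $\F^Y_{s,t}$-measurable variable.
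\end{theo}

\begin{pf}
For a dyadic interval $I=[u,v]=[j2^{-n},(j+1)2^{-n}]$ put
\[\alpha_I=\frac1p\,E^v_x\bigl[\min\{d(z_u,z_v),1\}^2\bigm|\F^Y_{u,v}\bigr],\]
with $\alpha_I=0$ if $P_x(\zeta>v)=0$. For $t<\zeta$ define
\[a_{s,t}=\limsup_{n\to\infty}\sum_{I\subset[s,t],\ |I|=2^{-n}}\alpha_I,\qquad a_t=a_{0,t}.\]
Then $a_{s,t}$ is a measurable function of the radial path on $[s,t]$.

Fix a dyadic $T$. For almost every radial path on $[\zeta>T]$, the conditioned angular process is continuous, and it is a nonhomogeneous L\'evy process by Theorem~\ref{main}. By Corollary~\ref{local}, the $\alpha_I$ are the masses of its measures $A_n$. Lemma~\ref{clock} shows that on $[0,T]$ the function $a$ is finite, continuous and nondecreasing, that $a_t-a_s=a_{s,t}$, and that $R_z^{y(\cdot)}$ is the law of $B(a_\cdot)$ given $y(\cdot)$. So $(x_t)_{t\le T}$ and $(B(a_t)y_t)_{t\le T}$ have the same law on $[\zeta>T]$. Since $[\zeta>T]$ increases to $[\zeta>t]$ as dyadic $T$ decreases to $t$, the two processes killed at $\zeta$ have the same finite dimensional distributions.
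\end{pf}

\end{document}
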